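\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}

\title{Normal Subgroups and Automorphisms of\\ Large Ree Groups over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the main structure theorems for the large Ree groups ${}^2F_4$, the one family of twisted Chevalley groups of rank at least two that is not of Steinberg type.

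Let $R$ be any commutative ring of characteristic $2$ with a square root $\tau$ of the Frobenius map. We prove that the elementary subgroup $E(R)$ is normal in $G(R)={}^2F_4(R)$, that the subgroups it normalizes are classified by the $\tau$-invariant ideals of $R$, and that its normalizer in $F_4(S)$ is $G(R)$ for every extension $S$ of $R$. If $R$ has no invariant ideal of index two, we show that every homomorphism from $E(R)$ to a group $F_4(S)$ or ${}^2F_4(S)$ in characteristic $2$ comes, up to conjugation, from a ring homomorphism. In particular all automorphisms are then standard. This last hypothesis cannot be omitted. The mixed groups of type $F_4$ are a special case of all these results.
\end{abstract}

\section{Introduction}

Three questions organize the theory of Chevalley groups over commutative rings. Is the elementary subgroup normal? Which subgroups does it normalize? What are the automorphisms? Makadiya's thesis \cite{M} treats the first two for the Steinberg types ${}^2A_n$, ${}^2D_n$, ${}^2E_6$ and ${}^3D_4$, with the third as its motivation. Bunina and Makadiya \cite{BM} have since answered the third for these types.

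In rank at least two this leaves the type ${}^2F_4$, which is the subject of this paper. It exists only in characteristic $2$, which \cite{M} and \cite{BM} exclude. Its groups are defined by a difference equation and not by a reductive group scheme, so the general theorems of \cite{PS,SS} do not apply either. Smolensky \cite{Sm} defined these groups over rings, and Ershov, Jaikin-Zapirain and Kassabov \cite{EJK} studied property (T) for the corresponding Steinberg groups. We know of no earlier answer to the three questions for ${}^2F_4$ beyond the case of fields. The rank one families ${}^2B_2$ and ${}^2G_2$ are not treated here.

\subsection{Basic Definitions}

A \emph{Tits ring} is a commutative $\F_2$-algebra $R$ with an endomorphism $\tau\colon t\mapsto\bar t$ such that $\bar{\bar t}=t^2$. The map $\tau$ need not be injective or surjective. An ideal $J$ is \emph{invariant} if $\tau(J)\subset J$. We put
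\[
\fb=\fb(R)=\langle\, t+\bar t\mid t\in R\,\rangle .
\]
This ideal is invariant and contains every $t+t^2$, so $R/\fb$ is a Boolean ring. Hence $\fb=R$ if and only if $R$ has no invariant ideal of index two.

Let $\bG$ be the Chevalley group scheme of type $F_4$ over $\F_2$. Let $\vartheta$ be its special isogeny, whose square is the Frobenius map. The \emph{large Ree group} over $R$ is
\[
G(R)=\{\,g\in\bG(R)\mid\vartheta(g)=\tau(g)\,\}.
\]
It contains root elements $y_\beta(t)$, $t\in R$, for $24$ roots $\beta$ of three kinds: inner, middle and outer (see Section~\ref{sec:ree}). They generate the \emph{elementary subgroup} $E(R)$. For an invariant ideal $J$ we use the following subgroups:
\begin{itemize}
\item $G(R,J)$ is the kernel of $G(R)\to G(R/J)$;
\item $E(J)$ is generated by the $y_\beta(t)$ with $t\in J$, and $E(R,J)$ is its normal closure in $E(R)$;
\item $E^0(R,J)$ is the normal closure in $E(R)$ of the $y_\beta(t)$ with $t\in J$ and $\beta$ outer.
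\end{itemize}
We shall see that $E(R,J)/E^0(R,J)\cong(J+\fb)/\fb$. So the two groups agree when $\fb=R$, and $E^0(\F_2,\F_2)$ is the Tits group. The centre of $G(R)$ is always trivial, so principal and full congruence subgroups coincide.

The following example, which goes back to \cite{N,Sm}, will be used repeatedly. Let $S'\subset S$ be $\F_2$-algebras such that $S'$ contains all squares of $S$. Then $R=S\times S'$ is a Tits ring under $\tau(a,b)=(b,a^2)$, and $\fb=R$. Projection to the first factor identifies $G(R)$ with the \emph{mixed group} $\{g\in\bG(S)\mid\vartheta(g)\in\bG(S')\}$. In particular
\begin{equation}\label{eq:split}
G(S\times S)\cong\bG(S).
\end{equation}

\subsection{Commutator Formulas}

Normality of the elementary subgroup is due to Taddei \cite{Ta} for Chevalley groups of rank at least two, and to K.~Suzuki \cite{Su} for the types ${}^2A_n$, ${}^2D_n$, ${}^2E_6$ under conditions on the ring. The relative commutator formulas were proved by Vaserstein \cite{Va} in the untwisted case, and by Garge and Makadiya \cite{GM,M} for Steinberg types when $2$ (and $3$, for triality) is invertible. For Ree groups no condition is needed.

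\begin{thm}[Main Theorem 1]\label{main1}
For every Tits ring $R$ and every invariant ideal $J$,
\[
[E(R),E(J)]=[E(R),G(R,J)]=[G(R),E(R,J)]=E^0(R,J).
\]
In particular $E(R)$, $E(R,J)$ and $E^0(R,J)$ are normal in $G(R)$.
\end{thm}

\subsection{Classification of Normal Subgroups}

The sandwich classification was obtained by Vaserstein \cite{Va} and Abe \cite{Ab} for Chevalley groups. Stavrova and Stepanov \cite{SS} proved it for isotropic reductive groups with invertible structure constants, and Garge and Makadiya \cite{GM,M} for ${}^2A_n$, ${}^2D_n$ and ${}^2E_6$ over rings containing $1/2$.

\begin{thm}[Main Theorem 2]\label{main2}
Let $R$ be any Tits ring. A subgroup $H$ of $G(R)$ is normalized by $E(R)$ if and only if there is an invariant ideal $J$ with
\[
E^0(R,J)\subset H\subset G(R,J).
\]
The ideal $J$ is then unique.
\end{thm}

\begin{rmk}
Taking $H\subset E(R)$ gives all normal subgroups of $E(R)$. The invariant ideals of $S\times S$ are Abe's admissible pairs. So by \eqref{eq:split} the theorem contains his result for $F_4$ in characteristic $2$, and extends it to mixed groups.
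\end{rmk}

\subsection{Homomorphisms and Normalizers}

Automorphisms of Chevalley groups over rings were described by Bunina \cite{Bu}, who assumes $1/2\in R$ in type $F_4$. Those of the Steinberg types were described in \cite{BM}. For Ree groups we describe all homomorphisms, with no assumption on the image.

Write $i_g(x)=gxg^{-1}$. A \emph{morphism} $f\colon R\to R'$ of Tits rings is an additive and multiplicative map commuting with $\tau$. We do not require $f(1)=1$. The idempotent $\epsilon=f(1)$ splits $R'$ into two Tits rings, and $f$ induces $f_*\colon G(R)\to G(\epsilon R')\subset G(R')$.

\begin{thm}[Main Theorem 3]\label{main3}
Let $R$ and $R'$ be Tits rings with $\fb(R)=R$.
\begin{enumerate}
\item[(a)] Every homomorphism $E(R)\to G(R')$ equals $i_g\circ f_*$ for some $g\in G(R')$ and some morphism $f\colon R\to R'$. If $f(1)=1$, the pair $(g,f)$ is unique.
\item[(b)] Let $E(R)\subset H\subset G(R)$ and $E(R')\subset H'\subset G(R')$ be subgroups. Every isomorphism $H\to H'$ equals $i_g\circ f_*$ with $g\in G(R')$ and $f$ an isomorphism of Tits rings. In particular
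\[
\Aut E(R)=\Aut G(R)=G(R)\rtimes\Aut(R,\tau).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
By \eqref{eq:split}, part (a) also describes all homomorphisms $E(R)\to\bG(S)$. Without the hypothesis $\fb=R$ there are non-standard automorphisms. We give an example in Section~\ref{sec:norm}, but do not classify them.
\end{rmk}

The last theorem is the counterpart of the third main theorem of \cite{M}.

\begin{thm}[Main Theorem 4]\label{main4}
Let $R$ be any Tits ring and let $S$ be a commutative ring extension of $R$. Then
\[
N_{\bG(S)}(E(R))=N_{\bG(S)}(G(R))=G(R).
\]
\end{thm}

\subsection{Outline of the Paper}

Section~\ref{sec:ree} sets up the root elements and their relations. Over fields these relations are known \cite{Ti83}, and we derive the few that we need.

Section~\ref{sec:normal} proves Theorems~\ref{main1} and~\ref{main2}. The first proof adapts the localization method of \cite{Ta,Va} and Stein's doubling of a ring along an ideal. For the second we reduce modulo the level, as in \cite{SS}, and pass to a finitely generated ring. All residue rings are then finite, and the radical case becomes a fixed point argument for $2$-groups.

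Section~\ref{sec:hom} proves Theorems~\ref{main3} and~\ref{main4}. As in \cite{BM}, we first normalize a finite set of elements and then recover the ring map. Here the finite set is the group ${}^2F_4(2)$, and it is normalized by deformation theory over finite local rings.

\section{Large Ree Groups}\label{sec:ree}

Throughout, $[x,y]=xyx^{-1}y^{-1}$ and $K=\overline{\F}_2$. We write $\bT$, $\bU$, $\bU^-$, $x_\alpha$ for the standard torus, unipotent subgroups and root elements of $\bG$, and $\fg$ for its Lie algebra. The groups $T(R)$, $U(R)$, $U^-(R)$ are the intersections of $\bT(R)$, $\bU(R)$, $\bU^-(R)$ with $G(R)$. Finally,
\[
\Gamma=G(\F_2)={}^2F_4(2),\qquad U_0=U(\F_2).
\]

\subsection{The Root System}

Let $Q$ be the root lattice of $F_4$, with simple roots $\alpha_1,\alpha_2$ long and $\alpha_3,\alpha_4$ short. Put $\zeta=e^{\pi i/4}$ and $\kappa=1+\sqrt2$. We identify $Q$ with $\Z[\zeta]$ by
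\[
\alpha_3=1,\qquad\alpha_4=\zeta^3-1,\qquad\alpha_2=\sqrt2\,\alpha_3,\qquad\alpha_1=\sqrt2\,\alpha_4 .
\]
The short roots become three octagons, indexed by $j\in\Z/8$:
\[
e_j=\zeta^j\ \ (\emph{inner}),\qquad m_j=\zeta^j+\zeta^{j+1}\ \ (\emph{middle}),\qquad o_j=\kappa\zeta^j\ \ (\emph{outer}).
\]
The long roots are the $\sqrt2\beta$ with $\beta$ short, and
\[
\vartheta(x_\beta(t))=x_{\sqrt2\beta}(t^2),\qquad\vartheta(x_{\sqrt2\beta}(t))=x_\beta(t).
\]
The roots lie on $16$ rays. Angles always refer to this plane picture. The positive short roots are those with $0\le j\le3$, and the highest of them is $o_2$. In the $\Z[\sqrt2]$-basis $(1,\zeta^3)$ they are $o_j=\kappa e_j$ and
\begin{equation}\label{eq:table}
\begin{array}{llll}
e_0=(1,0), & e_1=(\sqrt2,1), & e_2=(1,\sqrt2), & e_3=(0,1),\\
m_0=(\kappa,1), & m_1=(\kappa,\kappa), & m_2=(1,\kappa), & m_3=(-1,1).
\end{array}
\end{equation}

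The Weyl group $W_F$ of $F_4$ equals $N_{\bG}(\bT)(\F_2)$. Its $\vartheta$-fixed subgroup $W\subset\Gamma$ is the symmetry group of the octagon. We write $w_0=-1\in W$.

\subsection{The Generators of $E(R)$}

For a short root $\beta$ and $t\in R$ put
\[
y_\beta(t)=\begin{cases}
x_\beta(t)\,x_{\sqrt2\beta}(\bar t)&\text{if $\beta$ is middle or outer},\\
x_\beta(t)\,x_{\sqrt2\beta}(\bar t)\,x_{(2+\sqrt2)\beta}(t^2\bar t)&\text{if $\beta$ is inner}.
\end{cases}
\]
The roots on the ray of $m_j$ form a positive system of type $A_1\times A_1$, and those on the ray of $e_j$ one of type $B_2$. Solving $\vartheta(g)=\tau(g)$ in the corresponding unipotent groups gives exactly the elements $y_{m_j}(t)$ and $y_{e_j}(t)y_{o_j}(v)$. The maps $y_{m_j}$ and $y_{o_j}$ are additive, $y_{o_j}$ commutes with $y_{e_j}$, and
\begin{equation}\label{eq:suz}
y_{e_j}(t)\,y_{e_j}(u)=y_{e_j}(t+u)\,y_{o_j}(\bar tu).
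\end{equation}
For $w\in W$ and $h\in T(R)$ we have $wy_\beta(t)w^{-1}=y_{w\beta}(t)$ and $hy_\beta(t)h^{-1}=y_\beta(\beta(h)t)$.

Both $\vartheta$ and $\tau$ preserve the torus and the group of each ray. By uniqueness of factorizations in $\bG$, every element of $U(R)$ is therefore a unique product of root elements, with the rays in any prescribed order. The big cell $\bU^-\bT\bU$ is the locus where a certain regular function $\Delta$ is invertible, and for the same reason
\begin{equation}\label{eq:cell}
g\in G(R),\ \ \Delta(g)\in R^*\quad\Longrightarrow\quad g\in U^-(R)\,T(R)\,U(R).
\end{equation}

\subsection{Commutator Relations}

Let $\mathcal P$ be the set of nonzero numbers $p=a+b\sqrt2$ with integers $a,b\ge0$, and put $t^p=t^a\bar t^{\,b}$.

\begin{lemma}\label{lem:comm}
Let $\beta,\gamma$ be non-collinear short roots, and fix an order of the rays. Then
\[
[y_\beta(t),y_\gamma(u)]=\prod y_\delta(c_\delta\,t^pu^q),
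\]
where the product runs over the short roots $\delta=p\beta+q\gamma$ with $p,q\in\mathcal P$, and $c_\delta\in\F_2$. If $(p,q)$ is $(1,1)$, $(1,\sqrt2)$ or $(\sqrt2,1)$, then $c_\delta=1$.
\end{lemma}

\begin{proof}
We may work over the polynomial ring $\F_2[t,\bar t,u,\bar u]$. The commutator is a product of elements $y_\delta(f_\delta)$ with $\delta$ strictly between $\beta$ and $\gamma$, and $f_\delta$ is its $x_\delta$-coordinate. Conjugation by $\bT$ shows that $f_\delta$ is homogeneous of weight $\delta$, when $t,\bar t,u,\bar u$ have weights $\beta,\sqrt2\beta,\gamma,\sqrt2\gamma$. These weights are independent over $\Z$, which gives the formula.

For the last assertion, set two of the four variables equal to zero. What remains is Chevalley's formula for $[x_\beta,x_\gamma]$, $[x_\beta,x_{\sqrt2\gamma}]$ or $[x_{\sqrt2\beta},x_\gamma]$. The sum of the two roots is short, so the structure constant is $\pm1$.
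\end{proof}

From \eqref{eq:table} one reads off the following relations. Their images under $W$ hold as well.

\medskip
\noindent\textbf{(C0)} The elements $y_\beta(t)$ and $y_\gamma(u)$ commute in each of these cases: the angle is $\pi/8$; the angle is at most $\pi/2$, and one root is outer or both are middle; the angle is $\pi/2$ and both are inner.
\begin{align}
[y_{o_0}(t),y_{m_2}(u)]&=y_{o_1}(tu),\tag{C1}\\
[y_{e_0}(t),y_{e_1}(u)]&=y_{m_0}(tu),\tag{C2}\\
[y_{o_0}(t),y_{o_3}(u)]&=y_{o_1}(\bar tu)\,y_{m_1}(tu)\,y_{o_2}(t\bar u),\tag{C3}\\
[y_{o_0}(t),y_{m_3}(u)]&=y_{e_1}(tu)\,y_{e_2}(t\bar u)\cdot(*),\tag{C4}\\
[y_{e_0}(t),y_{e_3}(u)]&=y_{e_1}(\bar tu)\,y_{e_2}(t\bar u)\cdot(*).\tag{C5}
\end{align}
Here $(*)$ stands for a product of factors $y_\delta(t^pu^q)$ as in Lemma~\ref{lem:comm}, with $\delta$ middle or outer.

\begin{lemma}\label{lem:gen}
Suppose $\fb=R$. Then $E(R)$ is generated by the middle and outer root elements. If $R$ is finitely generated, so is $E(R)$.
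\end{lemma}

\begin{proof}
Apply (C4) to the pairs $(t,u)$ and $(tu,1)$. By \eqref{eq:suz}, the group generated by the middle and outer elements contains $y_{e_2}(t(u+\bar u))$. Hence it contains $y_{e_2}(\fb)$, and likewise for the other inner roots.

Let $r_1,\dots,r_n$ generate the ring $R$. We have $\Gamma=E(\F_2)$, as recalled below. The subgroup generated by $\Gamma$ and the $y_{m_2}(r_i)$ contains all outer elements by (C1), and then all middle elements by (C3).
\end{proof}

\subsection{Residue Rings}\label{sec:res}

Every finite subset of a Tits ring lies in a Tits subring that is finitely generated as a ring. Suppose that $R$ is finitely generated and that $\fm$ is a maximal ideal. Then $R/\fm$ is finite, $\tau$ embeds $R/\tau^{-1}(\fm)$ in it, and $\tau^{-2}(\fm)=\fm$. So $\fn=\fm\cap\tau^{-1}(\fm)$ is invariant. We call $k=R/\fn$ a \emph{residue ring} of $R$.

Either $k$ is a field of order $q=2^{2n+1}$ and $G(k)={}^2F_4(q)$, or $k\cong\F_q\times\F_q$ is as in \eqref{eq:split} and $G(k)=F_4(q)$. We use the following classical facts \cite{St,Ti64,ATLAS}.

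\begin{itemize}
\item $G(k)=E(k)$, and this group is simple if $k\ne\F_2$.
\item The only proper nontrivial normal subgroup of $\Gamma$ is its derived group $\Gamma'$, which has index two.
\item The irreducible $K\Gamma$-modules are the restrictions of $L(0)$, $L(\omega_4)$, $L(\omega_3)$ and $L(\omega_3+\omega_4)$. Each has exactly one line of $U_0$-fixed vectors \cite[\S13]{St}. Their dimensions are $1$, $26$, $246$ and $4096$ \cite{Ve}.
\end{itemize}

We write $V=L(\omega_4)$. It is the ideal of $\fg$ generated by the short root vectors, and $\fg/V=L(\omega_1)$. The modules $L(\omega_1)$ and $L(\omega_2)$ are the $\vartheta$-twists of $L(\omega_4)$ and $L(\omega_3)$, so they too are irreducible for $\Gamma$. The zero weight space $V_0$ of $V$ is spanned by the coroots of $\alpha_3$ and $\alpha_4$.

\subsection{Centralizers}

Let $\bZ$ be the product of the root subgroups of $o_2$ and $\sqrt2\,o_2$. It is central in $\bU$.

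\begin{lemma}\label{lem:cent}
For every commutative $\F_2$-algebra $S$, the centralizer of $U_0$ in $\bG(S)$ is $\bZ(S)$, and the centralizer of $\Gamma$ is trivial. In particular, the centralizer of $U_0$ in $G(R)$ is $y_{o_2}(R)$.
\end{lemma}

\begin{proof}
Let $\mathbf C\supset\bZ$ be the centralizer scheme of $U_0$. Its Lie algebra $\fg^{U_0}$ has dimension at most $2$, because $\fg$ has two composition factors. So $\mathbf C$ is smooth, and it suffices to prove $\mathbf C(K)=\bZ(K)$.

An element $g\in\mathbf C(K)$ stabilizes the highest weight line of each $L(\omega_i)$, so it lies in $\bT\bU$. It commutes with $y_{e_0}(1)$ and $y_{m_3}(1)$, so all simple roots are trivial on its torus part. Thus $g\in\bU(K)$.

Order the positive roots by a generic real linear form on the plane that is positive on them. Let $\bU_{>\alpha}$ be generated by the root subgroups of the roots above $\alpha$. Write $g=\prod x_\beta(a_\beta)x_{\sqrt2\beta}(b_\beta)$, with the short roots $\beta$ increasing. If $g\ne1$, let $\beta$ be the first root with $(a_\beta,b_\beta)\ne(0,0)$. Then $g$ or $\vartheta(g)$ is congruent to $x_\beta(a)$ modulo $\bU_{>\beta}$, with $a\ne0$. Both elements centralize $U_0$.

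The short roots form a system of type $D_4$ with highest root $o_2$. So if $\beta\ne o_2$, there is a positive short root $\gamma$ with $\beta+\gamma$ short. The commutator of our element with $y_\gamma(1)$ is then $x_{\beta+\gamma}(a)$ modulo $\bU_{>\beta+\gamma}$, a contradiction. Hence $\beta=o_2$ and $g\in\bZ(K)$.

Finally, the centralizer of $\Gamma$ lies in $\bZ\cap w_0\bZ w_0^{-1}=1$.
\end{proof}

\section{Normal Subgroups of $G(R)$}\label{sec:normal}

\subsection{Congruence Subgroups}

\begin{lemma}\label{lem:level}
Let $H\subset G(R)$ be a subgroup normalized by $E(R)$. Then $J=\{t\mid y_{o_0}(t)\in H\}$ is an invariant ideal, and $E^0(R,J)\subset H$.
\end{lemma}

\begin{proof}
Since $W\subset E(R)$, the set $J$ is the same for all outer roots. It is an ideal by (C1). If $t\in J$, then (C3) with $u=1$ gives $y_{o_1}(\bar t)y_{m_1}(t)\in H$. By (C0) and (C1), the commutator of this element with $y_{m_3}(1)$ is $y_{o_2}(\bar t)$. So $\bar t\in J$.
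\end{proof}

\begin{lemma}\label{lem:sign}
There is a homomorphism $\varepsilon\colon G(R)\to(R/\fb,+)$ such that, for every invariant ideal $J$,
\[
E^0(R,J)=E(R,J)\cap\ker\varepsilon,\qquad\varepsilon(E(R,J))=(J+\fb)/\fb .
\]
\end{lemma}

\begin{proof}
We compute in $E(R)/E^0(R,J)$, with $t\in J$ and $u\in R$. By (C3) the middle elements with parameter in $J$ are trivial. By \eqref{eq:suz} each $y_{e_j}$ is additive on $J$. Relation (C4) becomes $y_{e_1}(tu)=y_{e_2}(t\bar u)$. With $u=1$ it shows that the class $\eta(t)$ of $y_{e_j}(t)$ does not depend on $j$. With general $u$ it then shows $\eta(J\fb)=1$.

By (C0), every root element commutes with $y_{e_j}(t)$ for some $j$. So $\eta(t)$ is central, and (C5) with $u=1$ gives $\eta(\bar t)=\eta(t)$. If $t\in J\cap\fb$, then $\eta(t)=\eta(\bar{\bar t})=\eta(t^2)=1$. Therefore
\begin{equation}\label{eq:E0}
E(R,J)=E^0(R,J)\,y_{e_0}(J),\qquad y_{e_0}(J\cap\fb)\subset E^0(R,J).
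\end{equation}

Take $R=J=\F_2$. The element $y_{o_0}(1)=y_{e_0}(1)^2$ lies in $\Gamma'$, so \eqref{eq:E0} forces $y_{e_0}(1)\notin\Gamma'$.

In general $G(R/\fb)$ is the group of locally constant functions from $\operatorname{Spec}R/\fb$ to $\Gamma$. Composing with $\Gamma\to\Gamma/\Gamma'=\F_2$ defines $\varepsilon$. It kills the outer elements and sends $y_{e_0}(t)$ to $t+\fb$. The lemma now follows from \eqref{eq:E0}.
\end{proof}

\subsection{Commutator Formulas}

Let $R$ be finitely generated, let $r\in R$, and put $s=r\bar r$. Then $\bar s=rs$. So the ideals $s^nR$ are invariant, and the localization $R_s$ is a Tits ring. Let $\lambda\colon G(R)\to G(R_s)$ be the natural map. Since $R$ is Noetherian, $s^lR$ embeds in $R_s$ for large $l$. Hence
\begin{equation}\label{eq:inj}
\lambda\text{ is injective on }G(R,s^lR)\text{ for all large }l.
\end{equation}
Put $E_n=\lambda(E(s^nR))$.

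\begin{lemma}\label{lem:conj}
For every $g\in\langle E(R_s),T(R_s)\rangle$ and every $l$, there is an $n$ with $gE_ng^{-1}\subset E_l$.
\end{lemma}

\begin{proof}
The elements $g$ with this property are closed under products, and they include $T(R_s)$. So let $g=y_\gamma(u)$ with $u\in R_s$. Take $n$ large in terms of $l$ and $u$. If $t\in s^nR$ and $\beta$ is not on the ray of $-\gamma$, then $gy_\beta(t)g^{-1}\in E_l$ by Lemma~\ref{lem:comm} and \eqref{eq:suz}.

It remains to write $y_\beta(t)$, for $t\in s^{2n}R$, as a product of root elements that have parameters in $s^nR$ and roots off the ray of $\beta$. Put $t=t_1t_2$ with $t_1,t_2\in s^nR$. Use (C1) if $\beta$ is outer, (C2) if it is middle, and (C4) if it is inner. In the last case $(*)$ may contain an outer factor on the ray of $\beta$. Its parameter lies in $s^{2n}R$, so the first case applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
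\textbf{Step 1: $E(R)$ is normal in $G(R)$.} We must conjugate one root element by one element $g\in G(R)$, so we may assume that $R$ is finitely generated.

Let $\fm$ be a maximal ideal with residue ring $k=R/\fn$. Since $G(k)=E(k)$, there is an $x\in E(R)$ with $x^{-1}g\in G(R,\fn)$. Put $r=\Delta(x^{-1}g)$ and $s=r\bar r$, so that $s\notin\fm$. By \eqref{eq:cell}, Lemma~\ref{lem:conj} applies to $\lambda(g)$. Choose $l$ as in \eqref{eq:inj}, and $n\ge l$ as in that lemma. Each element of $gE(s^nR)g^{-1}$ lies in $G(R,s^lR)$ and has the same image under $\lambda$ as an element of $E(s^lR)$. Hence $gE(s^nR)g^{-1}\subset E(R)$.

As $\fm$ varies, the ideals $s^nR$ sum to $R$. By additivity and \eqref{eq:suz}, the groups $E(s^nR)$ generate $E(R)$.

\smallskip
\textbf{Step 2: the relative formulas.} Let $D=\{(a,b)\in R\times R\mid a-b\in J\}$, with $\tau$ acting on each component, and let $I=J\times0$. Then $D=R\oplus I$, where $R$ is the diagonal. Each root element over $D$ lies in $E(R)E(I)$. So $E(D)=E(R)E(D,I)$, and therefore
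\[
E(D,I)=E(D)\cap G(D,I).
\]
By Step 1, this group is normal in $G(D)$ and contains $[E(D),G(D,I)]$. The first projection maps $G(D)$, $E(D)$, $G(D,I)$, $E(D,I)$ onto $G(R)$, $E(R)$, $G(R,J)$, $E(R,J)$. So $[G(R),E(R,J)]$ and $[E(R),G(R,J)]$ lie in $E(R,J)$. They also lie in $\ker\varepsilon$, and hence in $E^0(R,J)$.

Both contain $[E(R),E(J)]$. This group is normalized by $E(R)$ and contains $y_{o_1}(J)$ by (C1), so it contains $E^0(R,J)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

The theorem rests on the following proposition, which is proved in the next subsection.

\begin{prop}\label{prop:extract}
Every nontrivial subgroup of $G(R)$ normalized by $E(R)$ contains a nontrivial outer root element.
\end{prop}

Let $H$ be normalized by $E(R)$, and let $J$ be the ideal of Lemma~\ref{lem:level}. Suppose that $H\not\subset G(R,J)$. Apply the proposition to the image of $H$ in $G(R/J)$. We obtain an element $h=y_{o_0}(t)c\in H$ with $t\notin J$ and $c\in G(R,J)$. By (C1),
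\[
[h,y_{m_2}(1)]=y_{o_0}(t)\,[c,y_{m_2}(1)]\,y_{o_0}(t)^{-1}\cdot y_{o_1}(t).
\]
The left side is in $H$. The factor before $y_{o_1}(t)$ is in $E^0(R,J)\subset H$ by Theorem~\ref{main1}. So $t\in J$, a contradiction.

Conversely, suppose that $E^0(R,J)\subset H\subset G(R,J)$. Then $[E(R),H]\subset H$ by Theorem~\ref{main1}. Moreover $y_{o_0}(t)\in H$ exactly when $t\in J$, so $J$ is unique. \qed

\medskip
Stepanov's generic element \cite{Ste} turns the theorem into a uniform statement.

\begin{cor}
There is an integer $d$, independent of $R$, with the following property. If $h\in G(R)$ and $t$ is a matrix entry of $h-1$ acting on $V$, then $y_{o_0}(t)$ is a product of at most $d$ conjugates of $h^{\pm1}$ under $E(R)$.
\end{cor}

\begin{proof}
The coordinate ring $A=\F_2[\bG]$ is a Tits ring under $\vartheta^*$, and the generic point $g$ of $\bG$ lies in $G(A)$. Theorem~\ref{main2} gives such an expression for each of the finitely many entries of $g-1$. Every $h\in G(R)$ is the image of $g$ under a morphism $A\to R$.
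\end{proof}

\subsection{Proof of Proposition~\ref{prop:extract}}

Let $H$ be the subgroup. After intersecting it with the group over a suitable subring, we may assume that $R$ is finitely generated.

\medskip
\noindent\textbf{Case A. $H$ has trivial image in $G(k)$ for every residue ring $k$.}
The intersection of the maximal ideals of $R$ is a nilpotent invariant ideal $N$, and $H\subset G(R,N)$. This group is nilpotent and its exponent is a power of $2$. So the $U_0$-conjugates of a nontrivial element of $H$ generate a finite $2$-group, which is normalized by the $2$-group $U_0$. Hence some nontrivial element of $H$ commutes with $U_0$. By Lemma~\ref{lem:cent} it lies in $y_{o_2}(R)$.

\medskip
\noindent\textbf{Case B. $H$ has nontrivial image in some $G(k)$.}
This image is normal, so it contains $\Gamma'$. In particular it contains $w_0$, which is a square in $W$. Choose $h\in H$ mapping to $w_0$, and put $r=\Delta(w_0^{-1}h)$ and $s=r\bar r$. Then $R_s\ne0$, and by \eqref{eq:cell}
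\[
\lambda(h)=u\,w_0\,b,\qquad u\in U(R_s),\quad b\in T(R_s)U(R_s).
\]

Fix $l$ as in \eqref{eq:inj}. By Lemma~\ref{lem:conj}, for large $n$ we have $u\,y_{m_3}(s^n)\,u^{-1}=\lambda(x)$ with $x\in E(s^lR)$. Put
\[
h_1=h^{-1}xhx^{-1},\qquad h_2=[h_1,y_{o_2}(1)],\qquad h_3=[h_2,y_{m_3}(1)].
\]
These elements lie in $H\cap G(R,s^lR)$. Since $-m_3=m_7$,
\[
\lambda(h_1)=b^{-1}\,y_{m_7}(s^n)\,b\;\lambda(x)^{-1}.
\]
Now $\lambda(x)\in U(R_s)$ commutes with $y_{o_2}(1)$, and $b\,y_{o_2}(1)\,b^{-1}=y_{o_2}(c)$ for a unit $c$. Applying (C1) to the pair $(o_2,m_7)$, whose sum is $o_1$, we get
\[
\lambda(h_2)=b^{-1}\,y_{o_1}(cs^n)\,b .
\]
By (C0), the only positive root whose elements fail to commute with $y_{o_1}$ is $m_3$. Its commutators with $y_{o_1}$ lie in $y_{o_2}(R_s)$. So $\lambda(h_2)=y_{o_1}(c')y_{o_2}(c'')$ with $c'$ a unit, and then $\lambda(h_3)=y_{o_2}(c')\ne1$.

By \eqref{eq:inj}, the element $h_3$ itself commutes with $U_0$. By Lemma~\ref{lem:cent} it is a nontrivial element of $y_{o_2}(R)$. \qed

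\section{Homomorphisms and Normalizers}\label{sec:hom}

\subsection{Proof of Theorem~\ref{main3}}

Assume that $\fb(R)=R$. By Lemma~\ref{lem:sign} and Theorem~\ref{main1}, the group $E(R)$ is perfect and is the normal closure of $y_{o_0}(1)\in\Gamma'$. We deduce the theorem from two propositions, proved in the subsections that follow.

\begin{prop}\label{prop:ring}
Let $\rho\colon E(R)\to G(R')$ be a homomorphism that is the identity on $\Gamma$. Then $\rho=f_*$ for a unique morphism $f$, and $f(1)=1$.
\end{prop}

\begin{prop}\label{prop:rigid}
Let $S$ be a commutative $\F_2$-algebra and let $\rho\colon E(R)\to\bG(S)$ be a homomorphism. There are a unique idempotent $\epsilon\in S$ and a unique $g\in\bG(\epsilon S)$ such that $\rho|_\Gamma$ equals $i_g$ over $\epsilon S$ and is trivial over $(1-\epsilon)S$.
\end{prop}

(a) Let $\rho\colon E(R)\to G(R')\subset\bG(R')$, and let $(\epsilon,g)$ be given by Proposition~\ref{prop:rigid}. Both $\vartheta$ and $\tau$ fix $\Gamma$. So the pairs attached to $\vartheta\rho$ and $\tau\rho$ are $(\epsilon,\vartheta(g))$ and $(\bar\epsilon,\tau(g))$. Since $\vartheta\rho=\tau\rho$, we get $\bar\epsilon=\epsilon$ and $g\in G(\epsilon R')$.

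Over $(1-\epsilon)R'$ the map $\rho$ kills $\Gamma$, so it is trivial. Over $\epsilon R'$ apply Proposition~\ref{prop:ring} to $i_g^{-1}\rho$. The uniqueness assertion follows from the two propositions.

\smallskip
(b) Let $\varphi\colon H\to H'$ be an isomorphism, and write $\varphi|_{E(R)}=i_g\circ f_*$. By Lemma~\ref{lem:cent}, $\varphi(E(R))$ has trivial centralizer in $H'$. It commutes with $y_{o_0}(1-f(1))$, so $f(1)=1$.

The group $\varphi(E(R))$ is normal in $H'$. It contains $i_g(y_{o_0}(1))$, which is nontrivial modulo every proper invariant ideal. By Theorem~\ref{main2} it contains $E^0(R',R')$, which is normal in $G(R')$. So $f_*(E(R))$ contains $y_{o_0}(R')$, and $f$ is surjective. It is injective because $\varphi$ is.

Finally, $f_*^{-1}i_g^{-1}\varphi\colon H\to G(R)$ is the identity on $E(R)$. This subgroup is normal with trivial centralizer, so the map is the inclusion. \qed

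\subsection{Proof of Proposition~\ref{prop:ring}}

The element $y_{o_2}(t)$ commutes with $U_0$. By Lemma~\ref{lem:cent}, $\rho(y_{o_2}(t))=y_{o_2}(f(t))$ for an additive map $f$ with $f(1)=1$. Conjugating by $W$, we get the same formula for all outer roots. Applying $\rho$ to (C3) gives
\[
\rho(y_{m_1}(tu))=y_{o_1}\bigl(f(\bar tu)+\overline{f(t)}f(u)\bigr)\;y_{m_1}\bigl(f(t)f(u)\bigr)\;y_{o_2}\bigl(f(t\bar u)+f(t)\overline{f(u)}\bigr).
\]
The left side depends only on $tu$. Comparing the pairs $(v,1)$ and $(1,v)$ gives $f(\bar v)=\overline{f(v)}$ and $\rho(y_{m_1}(v))=y_{m_1}(f(v))$. The general pair then gives $f(tu)=f(t)f(u)$. So $f$ is a morphism, and $\rho=f_*$ by Lemma~\ref{lem:gen}. \qed

\subsection{Key Lemmas}

We need one more fact from \cite{ATLAS}. A Sylow $5$-subgroup $P$ of $\Gamma$ is elementary abelian of order $25$, and its normalizer is $N=P\rtimes4S_4$. The group $4S_4$ is the normalizer in $GL(P)=GL_2(5)$ of a subgroup $L\cong SL_2(3)$ of $SL_2(5)$. The group $L$ acts simply transitively on the nontrivial elements of $P$, and on its nontrivial characters. Put $M=PL$. By the Schur--Zassenhaus theorem, every automorphism of $M$ is induced by $N$.

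\begin{lemma}\label{lem:unique}
Every injective homomorphism $\rho\colon\Gamma\to\bG(K)$ is conjugate to the inclusion.
\end{lemma}

\begin{proof}
Let $V^\rho$ be $V\otimes K$ with $\Gamma$ acting through $\rho$. It has a nontrivial composition factor, so $V^\rho\cong V\otimes K$ by Section~\ref{sec:res}.

\smallskip
\textbf{Step 1: the conjugacy class of $\rho(M)$ does not depend on $\rho$.}
Two commuting semisimple elements of a simply connected group lie in a maximal torus. So we may assume that $\rho(P)\subset\bT$. All $24$ nontrivial characters of $P$ occur in $V^\rho$, since $L$ permutes them transitively. Hence the short roots restrict bijectively to these characters. The same argument for $\vartheta\rho$ gives this for the long roots. So $\bT$ is the connected centralizer of $\rho(P)$, and $L$ maps isomorphically onto a subgroup $L_1\subset W_F$ that acts freely on the roots.

The involution of $L$ inverts $P$, so it maps to $-1$. An element of order $3$ in $W_F$ with a nonzero fixed vector is a Coxeter element of a long or short $A_2$, and then it fixes a root. So $L_1$ acts freely on the nonzero vectors of $Q\otimes\mathbb R$, and this is the quaternionic representation of $SL_2(3)$.

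Identify $Q$ with the Hurwitz order, so that the short roots are its $24$ units. Then $L_1$ consists of the left or of the right multiplications by these units. Quaternion conjugation lies in $W_F$ and exchanges the two options, so we may assume the first.

The annihilator of $\rho(P)$ in $Q/5Q\cong M_2(\F_5)$ is now a left ideal of dimension $2$. There are six such ideals. The right multiplications by units lie in $W_F$, commute with $L_1$, and permute the six ideals transitively. So we may assume that $\rho(P)$ and $L_1$ do not depend on $\rho$.

The involution $n\in\rho(L)$ inverts $\bT$, and squaring is bijective on $\bT(K)$. Hence all elements of $n\bT(K)$ are conjugate under $\bT(K)$, and $\rho(L)$ is the centralizer of $n$ in $\bT(K)\rho(L)$. This proves the claim.

\smallskip
\textbf{Step 2: $\rho$ may be taken to be the identity on $N$.}
By Step 1, which applies also to the inclusion, we may assume that $\rho(M)=M$. After conjugating by an element of $N$, the map $\rho$ is the identity on $M$.

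An element centralizing $M$ normalizes the maximal torus containing $P$ and fixes each of its short roots, so it lies in that torus. It also commutes with the involution of $L$, so it is trivial. For $x\in N$ the element $x^{-1}\rho(x)$ centralizes $M$. Hence $\rho(x)=x$.

\smallskip
\textbf{Step 3: conclusion.}
Choose $a\in GL(V\otimes K)$ with $\rho(\gamma)=a\gamma a^{-1}$ on $V\otimes K$ for all $\gamma\in\Gamma$. It commutes with $N$.

The sum of the nontrivial eigenspaces of $P$ is an irreducible $N$-module of dimension $24$. The remaining summand is the zero weight space, and it is irreducible too. Indeed, long reflections act trivially on $V_0$, while the Weyl group of the short $A_2$ acts faithfully. An element of order $3$ in $L_1$ is a product of Coxeter elements of a long and a short $A_2$. So its eigenvalues on $V_0$ are the two primitive cube roots of unity. The corresponding element of $L$ is conjugate to its inverse in $4S_4$, so no line is stable.

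Thus $a$ acts on the two summands by scalars $a_1$ and $a_2$. The module $V$ carries a nondegenerate $\bG$-invariant bilinear form, and the two summands are orthogonal. The transform of this form by $a$ is $\Gamma$-invariant, so it is a multiple of the form. Hence $a_1^2=a_2^2$, so $a$ is scalar and $\rho$ is the inclusion.
\end{proof}

\begin{lemma}\label{lem:H1}
Let $k\ne\F_2$ be a residue ring, and let $G(k)$ act on $V\otimes K$ through a ring homomorphism $k\to K$. Then $H^1(G(k),V\otimes K)=0$.
\end{lemma}

\begin{proof}
If $G(k)=F_4(q)$, the module is the minimal $26$-dimensional module up to an automorphism of the group. Its first cohomology vanishes in characteristic $2$ by Jones and Parshall \cite{JP}.

So let $k$ be a field of order $q=2^{2n+1}\ge8$, and let $c$ be a cocycle. The group $T=T(k)$ has odd order, so we may assume that $c(T)=0$. Then $c(hxh^{-1})=h\,c(x)$ for $h\in T$.

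By \eqref{eq:table}, the determinant of two non-collinear short roots is, up to sign, a product of powers of $\sqrt2$ and $\kappa$. These exponents act bijectively on $k^*$. So the kernel of a short root $\beta$ on $T$ is nontrivial on every short root not collinear with $\beta$. That kernel centralizes the group $X_\beta$ of root elements on the ray of $\beta$. Hence the values of $c$ on $X_\beta$ involve only weights $p\beta$ with $p$ real.

Let $\beta$ be $e_0$ or $m_3$, so that $p\in\{0,\pm1,\pm\kappa\}$. Take the least $p$ for which the component of $c|_{X_\beta}$ is nonzero. This component is a $T$-equivariant homomorphism. If $\beta=e_0$, it kills $y_{o_0}(k)$, which consists of squares by \eqref{eq:suz}. So it sends $y_\beta(t)$ to $t^pv$ with $v\ne0$, and $t\mapsto t^p$ must be additive. Thus $p$ is a power of $2$ modulo $q-1$, where $\sqrt2$ is read as $2^{n+1}$. Counting binary digits shows that $p=1$, or else $q=8$ and $p\beta=-o_0$.

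The second case is impossible. For $x\in X_{e_0}$ and $z=y_{o_1}(1)$, relation (C0) gives $(z-1)c(x)=(x-1)c(z)$. Consider the weight $m_2=o_1-o_0$. On the left its coefficient is the coefficient of $-o_0$ in $c(x)$. On the right it is zero, because $x-1$ shifts weights by positive multiples of $e_0$.

The roots $e_0$ and $m_3$ are independent linear forms on $V_0$. Subtracting the coboundary of a zero weight vector, we can therefore remove the component with $p=1$ for both roots. Then $c$ vanishes on $X_{e_0}$ and $X_{m_3}$.

These two groups generate $U(k)$. Indeed, the Frattini subgroup of $U(k)$ contains the outer elements by \eqref{eq:suz}, and those of $m_0,m_1,m_2$ by (C2). It contains those of $e_1,e_2$ by (C4), as in Lemma~\ref{lem:gen}, and those of $e_3=e_0+m_3$ by Lemma~\ref{lem:comm}. So $c$ vanishes on a Sylow $2$-subgroup, and its class is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

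Uniqueness follows from Lemma~\ref{lem:cent}. For existence, replace $R$ by a finitely generated Tits subring that still satisfies $\fb=R$. By Lemma~\ref{lem:gen} we may then assume that $S$ is finitely generated as well.

\medskip
\noindent\textbf{Case A. $S$ is a finite local ring}, with maximal ideal $\fm$ and residue field $\ell$.
Suppose that $\rho$ is nontrivial. The kernel of $\bG(S)\to\bG(\ell)$ is a $2$-group and $E(R)$ is perfect, so the reduction of $\rho$ modulo $\fm$ is nontrivial. The reduction is then nontrivial on $\Gamma'$, and so injective on $\Gamma$. By Lemma~\ref{lem:unique}, its restriction to $\Gamma$ is conjugate to the inclusion over $K$. The conjugating element is unique, so it is defined over $\ell$. Since $\ell$ lifts to a subfield of $S$, we may assume that $\rho|_\Gamma$ is the inclusion modulo $\fm$.

The congruence filtration of $\bG(S)$ has layers $\fg\otimes\fm^i/\fm^{i+1}$. By Lemma~\ref{lem:cent}, $\Gamma$ has no nonzero fixed vectors on them. This proves the following statement, for any ring $R$ with $\fb=R$:
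\begin{equation}\label{eq:star}
\text{a nontrivial image of $E(R)$ in $\bG(S)$ has trivial centralizer.}
\end{equation}

By Theorem~\ref{main2}, $E(R,J)\subset\ker\rho\subset G(R,J)$ for an invariant ideal $J$. The ring $R/J$ is finite, because it embeds in the image of $\rho$ through $y_{o_0}$. By Theorem~\ref{main1} and \eqref{eq:star}, $\rho$ kills $E(R)\cap G(R,J)$. So $\rho$ factors through $E(R/J)$, and we may assume that $R$ is finite.

The image of a high power of the Frobenius map is a reduced Tits subring of $R$. It is the product of the residue rings $k_i$ of $R$, none of which is $\F_2$. Thus $\Gamma\subset\prod G(k_i)\subset E(R)$. The map $\rho$ is nontrivial on some factor $G(k)$, and by \eqref{eq:star} it is trivial on the others. So it is enough to study $\psi=\rho|_{G(k)}$.

By Proposition~\ref{prop:ring} and \eqref{eq:split}, the reduction of $\psi$ modulo $\fm$ is induced by a ring homomorphism $f\colon k\to\ell$. Viewing $\ell$ inside $S$, we get a second homomorphism $f_*\colon G(k)\to\bG(S)$. It is congruent to $\psi$ modulo $\fm$, and it is the inclusion on $\Gamma$.

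If $\psi$ and $f_*$ agree modulo $\fm^i$, their ratio modulo $\fm^{i+1}$ is a cocycle with values in a sum of copies of $\fg\otimes\ell$. This module has two composition factors, on which $G(k)$ acts as on $V$ through $f$ and through $f\tau$. By Lemma~\ref{lem:H1} the cocycle is a coboundary, so a conjugation makes the two maps agree modulo $\fm^{i+1}$. By induction $\psi$ is conjugate to $f_*$. Hence $\rho|_\Gamma=i_g$ for some $g\in\bG(S)$.

\medskip
\noindent\textbf{Case B. $S$ is finitely generated.}
Then $S$ embeds in the product of its finite local quotients. As $V$ is absolutely irreducible and nontrivial, the augmentation ideal of $\F_2\Gamma$ maps onto $\End V$. Choose $\xi$ in this ideal with trace $1$ on $V$, and let $\epsilon\in S$ be the trace of $\rho(\xi)$ on $V\otimes S$.

By Case A, over each finite local quotient either $\rho$ is trivial and $\epsilon=0$, or $\rho|_\Gamma$ is conjugate to the inclusion and $\epsilon=1$. So $\epsilon$ is idempotent, and $\rho$ is trivial over $(1-\epsilon)S$. We may now assume that $\epsilon=1$.

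The orbit map $\bG\to\prod_{\gamma\in\Gamma}\bG$, $g\mapsto(g\gamma g^{-1})_\gamma$, has trivial scheme-theoretic stabilizer by Lemma~\ref{lem:cent}. It is therefore an isomorphism onto a locally closed subscheme $Y$. The $S$-point $(\rho(\gamma))_\gamma$ lies in $Y$ over every finite local quotient of $S$. So it maps all closed points, and hence all of $\operatorname{Spec}S$, into an open set in which $Y$ is closed, and the equations of $Y$ vanish on it. Thus it lies in $Y(S)$, which gives $g$. \qed

\subsection{Normalizers and an Exceptional Automorphism}\label{sec:norm}

\begin{proof}[Proof of Theorem~\ref{main4}]
By Theorem~\ref{main1}, $G(R)$ lies in both normalizers. Conversely, let $g\in\bG(S)$ normalize $E(R)$ or $G(R)$. Then $g^{\pm1}\Gamma g^{\mp1}\subset G(R)$. Since $\Gamma$ spans $\End V$, conjugation by $g$ preserves $\End(V)\otimes R$. So the image of $g$ in $PGL(V)(S)$ is defined over $R$.

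The homomorphism $\bG\to PGL(V)$ is a closed immersion. Indeed, its kernel has no nontrivial $K$-points, as $\bG(K)$ is simple. The Lie algebra of the kernel is zero, because a nonzero submodule of $\fg$ contains a root vector, and root vectors act on $V$ as nonzero nilpotent operators. Hence $g\in\bG(R)$.

For $\gamma\in\Gamma$, the condition $g\gamma g^{-1}\in G(R)$ says that $\vartheta(g)$ and $\tau(g)$ conjugate $\gamma$ to the same element. By Lemma~\ref{lem:cent}, $\vartheta(g)=\tau(g)$.
\end{proof}

\begin{rmk}
The hypothesis $\fb=R$ cannot be removed from Theorem~\ref{main3}. Let $R=\F_2[\delta]$ with $\delta^2=\bar\delta=0$. The kernel of $d\vartheta$ is $V$, so $E(R)=G(R)=V\rtimes\Gamma$.

The group $\Gamma$ has an irreducible complex character of degree $27$ \cite{ATLAS}. By Section~\ref{sec:res}, its constituents modulo $2$ have degrees $1$ and $26$. By Thompson's lemma on lattices they form a non-split extension. As $V$ is self-dual, $H^1(\Gamma,V)\ne0$.

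A cocycle $c$ with nonzero class defines an automorphism $v\gamma\mapsto(v+c(\gamma))\gamma$ of $G(R)$. It maps $\Gamma$ to a subgroup that is not conjugate to $\Gamma$, so it is not of the form $i_g\circ f_*$.
\end{rmk}

\end{document}
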